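# A short proof of Bartlett's theorem on crystalline loci with irregular Hodge–Tate weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartlett proved that the special fibre of the crystalline Emerton–Gee stack of an unramified field is irreducible for weights as large as $p^{N+1}$, provided the weights vanish at the next $N$ embeddings. He deduced this from a theorem on moduli of Breuil–Kisin modules over an arbitrary $p$-adic field. We give a short proof of both results in full. It uses no monodromy operator. The essential estimate comes from comparing coefficients in the difference equation given by a single Galois element.

## 1. Introduction

Let $K/\mathbb Q_p$ be finite, and let $\mathcal X_d^\mu$ be the Emerton–Gee stack of $d$-dimensional crystalline representations of $G_K$ of Hodge type $\mu$. The cyclotomic character has weight $-1$.

**Theorem A** (Bartlett [B, Theorem 1.1]). *Let $K$ be unramified, with Frobenius $\varphi$. Suppose that for each embedding $\tau$ there is an integer $N_\tau\ge0$ such that $\mu_\tau\subset[-p^{N_\tau+1},0]$ and $\mu_{\tau\varphi^n}=0$ for $1\le n\le N_\tau$. If all $N_\tau$ are zero, suppose also that $\mu_\tau\subset[-p+1,0]$ for some $\tau$. Then $\mathcal X_d^\mu\otimes\overline{\mathbb F}_p$ is irreducible.*

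This follows from the main theorem of that paper, [B, Theorem 5.1], which allows ramified $K$ and is Theorem B below.

### Previous work

For weights in $[-p,0]$, Theorem A goes back to the structure theorem of Gee–Liu–Savitt [GLS] and to [B20, B21, B23]. See also [BBH+] for $d=2$. The shape of crystalline Breuil–Kisin modules has since been studied through integral Sen theory [GL], prismatic methods [BGK] and truncated monodromy [BLL]. To my knowledge, the only proof of Theorems A and B in the full range is that of [B].

Its central point is an integrality estimate for the matrix $X$ comparing a Breuil–Kisin module with $D_{\mathrm{dR}}$. This is obtained in four steps ([B, §8] and [B23, §20]).

1. Construct a connection $N_\nabla$ on the open unit disc.
2. Bound its denominators by expressing it as the logarithm of the Galois action over $A_{\max}$. This needs congruences for all the powers $(\sigma-1)^n$.
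3. Pull the bound back by Frobenius and re-expand it at $u=\pi$.
4. Solve the differential equation for $X$.

### What is new

The contribution of this paper is a simpler proof, with two main changes.

* **The Galois action is never differentiated.** For one element $\gamma\in G_K$ we use the equation $\gamma(X)=Xc$, where $c$ is close to $1$ by the definition of the moduli stack. In the coordinate $u/\pi-1$, the estimate can be read off from this equation (Lemma 3.1). Steps 1–3 disappear, and step 4 becomes an induction of a few lines.
* **One fixed-point lemma does the remaining work.** After deleting the embeddings of weight zero, a single geometric series (Lemma 5.1) gives the algebraicity and dimension of the model stack, and the existence and uniqueness of its Galois action. In [B, §§9–10] these are separate arguments, relying on further results from [B21, B23].

I keep Bartlett's outline: use adapted bases, compare with a degeneration of flag varieties, and count dimensions. No result proved in [B] is used. From $p$-adic Hodge theory we quote only the foundations (F1)–(F3) below. They hold for every Hodge type, and the proof in [B] also rests on them.

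## 2. Setting and statement

### 2.1. Notation

Let $k$ be the residue field of $K$, and put $W=W(k)$, $K_0=W[1/p]$ and $e=[K:K_0]$. Fix a uniformiser $\pi$ with minimal polynomial $E(u)\in W[u]$. Fix a system $\pi^\flat$ of $p$-power roots of $\pi$, generating an extension $K_\infty$. As in [B], assume $K_\infty\cap K(\zeta_{p^\infty})=K$. This is automatic for $p>2$ and can be arranged for $p=2$ [W, Lemma 2.1]. We keep this assumption only to match the references.

Let $C$ be the completed algebraic closure of $K$, and identify $u$ with $[\pi^\flat]\in A_{\inf}=W(\mathcal O_C^\flat)$. Choose $\gamma\in G_K$ moving $\pi^{1/p}$. Then $\gamma(u)=zu$, where $z=[\epsilon]$ and $\epsilon$ generates $\mathbb Z_p(1)$. Put
$$\omega=u\,(\varphi^{-1}(z)-1).$$
The ideal $\omega A_{\inf}$ is independent of $\epsilon$ and is stable under $\varphi$ and $G_K$. Modulo $p$, the $u$-adic valuation of $\omega$ is $1+e/(p-1)$. Both $E(u)$ and $(z-1)/(\varphi^{-1}(z)-1)$ generate the kernel of $\theta:A_{\inf}\to\mathcal O_C$. Hence
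$$\sigma(u)-u\in E(u)\,\omega A_{\inf}\qquad(\sigma\in G_K).\tag{1}$$

Let $F/\mathbb Q_p$ be a finite extension containing all conjugates of $K$, with integers $\mathcal O$, maximal ideal $\mathfrak m$ and residue field $\mathbb F$. The letters $\tau$ and $\kappa$ denote embeddings of $K_0$ and of $K$ into $F$, and $\kappa\mid\tau$ means that $\kappa$ extends $\tau$. Put $\pi_\kappa=\kappa(\pi)$ and $E_\tau=\prod_{\kappa\mid\tau}(u-\pi_\kappa)$.

Normalise the valuation $v$ on $F$ by $v(\pi_\kappa)=1$. Let $\nu\ge1$ be the maximum of $v(\pi_\kappa-\pi_{\kappa'})$ over distinct $\kappa,\kappa'$ extending the same $\tau$. Put $\nu=1$ if $e=1$. We write $\operatorname{Mat}$ for $d\times d$ matrices.

### 2.2. The stacks, and the results we quote

For a $p$-adically complete $\mathcal O$-algebra $A$, put
$$\mathfrak S_A=(W\otimes_{\mathbb Z_p}A)[[u]]=\prod_\tau A[[u]],\qquad \varphi(x)_\tau=x_{\tau\varphi}(u^p).$$
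The stack $Z_d$ classifies projective $\mathfrak S_A$-modules $\mathfrak M$ of rank $d$ with an isomorphism $\varphi^*\mathfrak M[1/E]\cong\mathfrak M[1/E]$. Such modules are free Zariski locally on $A$.

For $A$ topologically of finite type, let $A_{\inf,A}=\prod_\tau A_{\inf,A,\tau}$ be the $(p,u)$-adic completion of $A_{\inf}\otimes_{\mathbb Z_p}A$. A *crystalline action* on $\mathfrak M$ is a continuous semilinear action of $G_K$ on $\mathfrak M\otimes A_{\inf,A}$ that commutes with $\varphi$, for which $G_{K_\infty}$ fixes $\mathfrak M$ and
$$(\sigma-1)\mathfrak M\subset\mathfrak M\otimes\omega A_{\inf,A}\qquad(\sigma\in G_K).$$
Let $Y_d$ be the limit preserving stack of modules with a crystalline action.

A Hodge type $\mu$ is a multiset $\mu_\kappa$ of $d$ integers for each $\kappa$. Let $\mathrm{FL}_\mu$ be the product over $\kappa$ of the $F$-varieties of decreasing filtrations of $F^d$ with jumps $\mu_\kappa$.

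**(F1)** There is a closed substack $Y_d^\mu\subset Y_d$ which is an $\mathcal O$-flat $p$-adic formal algebraic stack, topologically of finite type. Its points over finite flat $\mathcal O$-algebras are those whose associated representation is crystalline of type $\mu$. The natural map $Y_d^\mu\to\mathcal X_d^\mu$ is surjective on $\overline{\mathbb F}_p$-points. See [EG, §4.8], [B23, 16.3] and [B20, Theorem 2.1.12].

**(F2)** The special fibre $Y^\mu_{d,\mathbb F}$ has dimension $\dim\mathrm{FL}_\mu$. This is a form of Kisin's dimension formula [K08]. See [B23, 16.7], and compare [EG, Theorem 4.8.14].

**(F3)** Let $A$ be finite flat over $\mathcal O$, let $\mathfrak M\in Y_d^\mu(A)$, and let $D$ be $D_{\mathrm{dR}}$ of the associated representation. There is an $A$-linear isomorphism of $K[[u-\pi]]$-modules
$$\varphi^*\mathfrak M\otimes_{W[[u]]}K[[u-\pi]]\cong D\otimes_KK[[u-\pi]].$$
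After inverting $u-\pi$, it carries $\mathfrak M\otimes K[[u-\pi]]$ onto $\sum_i\operatorname{Fil}^{-i}D\otimes(u-\pi)^iK[[u-\pi]]$. Its base change to $B_{\mathrm{dR}}^+$ is $G_K$-equivariant, with $G_K$ acting trivially on $D$. This is Kisin's rational comparison [K06, 1.2.1, 1.2.6, 2.1.5]. See also [B20, Proposition 2.1.10].

### 2.3. The hypothesis on the weights

Choose integers $a_\kappa\ge0$ with $\mu_\kappa\subset[-a_\kappa,0]$, and put
$$Q_\tau=\prod_{\kappa\mid\tau}(u-\pi_\kappa)^{a_\kappa},\qquad a_\tau=\deg Q_\tau.$$
Fix a nonempty set $J$ of embeddings of $K_0$ such that $a_\tau=0$ for $\tau\notin J$. For $\tau\in J$, let $n_\tau\ge1$ be least such that $\tau^+:=\tau\varphi^{n_\tau}$ lies in $J$, and put $q_\tau=p^{n_\tau}$. Throughout we assume:

> **(H)** We have $(a_\tau-1)\nu<q_\tau$ for all $\tau\in J$. If $e=1$, we exclude the case where $a_\tau=q_\tau=p$ for all $\tau\in J$.

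In particular $a_\tau\le q_\tau$.

The hypotheses of [B, Theorem 5.1] are that $\mu$ vanishes above $\tau\varphi^n$ for $1\le n\le N_\tau$, and that $a_\tau\le(p^{N_\tau+1}-1)/\nu+1$. One of these inequalities must be strict if $\nu=1$ and all $N_\tau$ are zero. For $e=1$ these are the hypotheses of Theorem A.

These hypotheses imply (H). Take $J$ to be the complement of all the $\tau\varphi^n$ with $1\le n\le N_\tau$, and take $a_\kappa=0$ outside $J$. Then $q_\tau\ge p^{N_\tau+1}$ for $\tau\in J$. If this set $J$ is empty, then $\mu=0$, and we instead take all embeddings and all $a_\kappa=0$.

### 2.4. Deleting the embeddings outside $J$

For a basis $\iota$ of $\mathfrak M$, define $P=(P_\tau)$ by $\iota=\varphi(\iota)P$. Call $P$, or $\mathfrak M$, *bounded* if all $P_\tau$ and $Q_\tau P_\tau^{-1}$ have entries in $A[[u]]$.

In that case $P_\tau$ is invertible for $\tau\notin J$. So any bases $\iota_\tau$ for $\tau\in J$ extend uniquely to a basis with $P_\tau=1$ for all $\tau\notin J$: put $\iota_\tau=\varphi(\iota_{\tau\varphi})$ for these $\tau$. Following [B], call such a basis *adapted*.

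From now on, tuples are indexed by $J$, and we put
$$\Phi(x)_\tau=\varphi^{n_\tau}(x_{\tau^+}).$$
On power series this is $x_{\tau^+}(u^{q_\tau})$. A change of adapted basis by $g\in\mathcal G(A):=\mathrm{GL}_d(A[[u]])^J$ replaces $P$ by
$$P*g=\Phi(g)^{-1}Pg.\tag{2}$$

For a crystalline action, write $\sigma(\iota)=\iota c_\sigma$. At $\tau\notin J$, commutation with $\varphi$ says that $c_{\sigma,\tau}=\varphi(c_{\sigma,\tau\varphi})$. A crystalline action is therefore the same as a continuous cocycle of $J$-tuples, trivial on $G_{K_\infty}$, such that
$$Pc_\sigma=\Phi(c_\sigma)\,\sigma(P),\qquad c_\sigma\equiv1\pmod\omega.\tag{3}$$

### 2.5. The model stack

Let $\mathrm{Gr}$ be the projective $\mathcal O$-scheme classifying $J$-tuples of $u$-stable $A$-direct summands $\Lambda_\tau\subset(A[u]/Q_\tau)^d$. A bounded $P$ gives the point
$$\Psi(P)=\bigl(P_\tau A[[u]]^d/Q_\tau A[[u]]^d\bigr)_\tau.$$
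Over an $\mathbb F$-algebra, every point arises in this way Zariski locally, with $P$ unique up to right multiplication by $\mathcal G$. This is the usual lattice description of the affine Grassmannian [Z, §1.1].

If $A$ is an $F$-algebra, then $A[u]/Q_\tau=\prod_{\kappa\mid\tau}A[u]/(u-\pi_\kappa)^{a_\kappa}$. We embed $\mathrm{FL}_\mu$ in $\mathrm{Gr}_F$ by sending $(\operatorname{Fil}_\kappa)$ to the point with components
$$\bigoplus_{0\le i<a_\kappa}(u-\pi_\kappa)^i\operatorname{Fil}_\kappa^{-i}.\tag{4}$$
Let $M_\mu\subset\mathrm{Gr}$ be the scheme-theoretic closure. It has three elementary properties.

* **(M1)** It is flat and projective, so $\dim M_{\mu,\mathbb F}=\dim\mathrm{FL}_\mu$. It is stable under the constant matrices $\mathrm{GL}_d^J$, because $\mathrm{FL}_\mu$ is.
* **(M2)** If $e=1$, then (4) makes sense over $\mathcal O$ and identifies $M_\mu$ with a product of flag varieties over $\mathcal O$.
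* **(M3)** At every point of $M_\mu$, the module $\Lambda_\tau$ is stable under the operators $\mathcal D_n=E_\tau^n\cdot\frac1{n!}(d/du)^n$.

For (M3), note that $\mathcal D_n$ acts on $\mathcal O[u]$ and sends each $(u-\pi_\kappa)^i$ to a polynomial multiple of itself. So it preserves the ideal $(Q_\tau)$ and the submodules (4). Stability under an operator is a closed condition, which proves (M3).

**Definition.** Let $Z^\mu_{d,\mathbb F}\subset Z_d\otimes\mathbb F$ consist of those $\mathfrak M$ which, locally on $A$, are bounded and satisfy $\Psi(P)\in M_\mu(A)$ in an adapted basis.

This condition does not depend on the adapted basis. Indeed, over $\mathbb F$ we have $Q_\tau=u^{a_\tau}$ with $a_\tau\le q_\tau$. So $\Phi(g)_\tau$ in (2) is constant modulo $Q_\tau$, and (M1) applies.

Boundedness is the vanishing of polar coefficients, and $M_\mu$ is closed in $\mathrm{Gr}$. Hence $Z^\mu_{d,\mathbb F}$ is a closed substack. It is the stack constructed in [B, Proposition 9.1]; see also the remark at the end of §5.

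**Theorem B.** *Assume* (H).

1. *The closed substack $Z^\mu_{d,\mathbb F}$ is algebraic, of finite type over $\mathbb F$, and of dimension $\dim\mathrm{FL}_\mu$.*
2. *The map $Y^\mu_{d,\mathbb F}\to Z_d$ is a closed immersion factoring through $Z^\mu_{d,\mathbb F}$.*
3. *If $K=K_0$, then $Z^\mu_{d,\mathbb F}$ is smooth and geometrically irreducible, and $Y^\mu_{d,\mathbb F}\to Z^\mu_{d,\mathbb F}$ is an isomorphism. In particular $Y^\mu_d$ is smooth over $\mathcal O$.*

## 3. The difference equation

Put $y=u/\pi-1$. This is a uniformiser of $B_{\mathrm{dR}}^+$, and $K[[u-\pi]]=K[[y]]$.

**Lemma 3.1.** *Let $A$ be a finite flat $\mathcal O_K$-algebra, and let $q=p^n$ with $n\ge1$. Let $X=1+\sum_{i\ge1}X_iy^i$ with $X_i\in\operatorname{Mat}(A[1/p])$. Suppose that, over $B_{\mathrm{dR}}^+\otimes_{\mathcal O_K}A$,*
$$\gamma(X)=Xc\qquad\text{with}\qquad c\in1+\varphi^n(\omega)\operatorname{Mat}(A_{\inf}\otimes_WA).$$
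*Then $X_i\in\pi^q\operatorname{Mat}(A)$ for $0<i<q$.*

*Proof.* Let $R\subset B_{\mathrm{dR}}^+$ be the subring generated by $A_{\inf}$, $\pi$ and $y$. Since $E$ is Eisenstein and $E(\pi)=0$,
$$E(u)=E(\pi+\pi y)\in pyR.$$
Since $\pi=u-\pi y$, we have $R=A_{\inf}+yR$. As $E(u)$ generates the kernel of $\theta$ on $A_{\inf}$, it follows that $\theta(R)=\mathcal O_C$ and $R\cap yB_{\mathrm{dR}}^+=yR$. By induction,
$$R\cap y^mB_{\mathrm{dR}}^+=y^mR\qquad(m\ge0).\tag{5}$$

Put $h=\gamma(y)-y=(z-1)(1+y)$. The element $z-1$ is a multiple of $E(u)(\varphi^{-1}(z)-1)$. So $z\in1+pR$, and $h=pby$ for some $b\in R$ with $|\theta(b)|<1$. For any $x\in R$,
$$(1+px)^i-1=ipx\sum_{m=1}^i\binom{i-1}{m-1}\frac{p^{m-1}}m\,x^{m-1}\ \in\ ipx\,(1+xR).$$
Apply this to $\gamma(y)/y=1+pb$ and to $z$. Writing $\alpha=\pi^q\,q/p$, we obtain
$$\gamma(y^i)-y^i=h\,i\,r_i\,y^{i-1},\qquad \varphi^n(\omega)=u^q(z^{q/p}-1)\in h\alpha R,$$
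where $r_i\in1+bR$. In particular $\theta(r_i)\in\mathcal O_C^\times$.

Now divide the equation $\gamma(X)-X=X(c-1)$ by $h\alpha$:
$$\sum_{i\ge1}\frac{iX_i}{\alpha}\,r_i\,y^{i-1}=Xc',\qquad c'\in\operatorname{Mat}(R\otimes_{\mathcal O_K}A).\tag{6}$$
We show by induction that $iX_i/\alpha\in\operatorname{Mat}(A)$ for $0<i<q$. Such an $i$ divides $q/p$ in $\mathbb Z_p$, so this gives $X_i\in\pi^q\operatorname{Mat}(A)$.

Assume the claim for smaller indices, and read (6) modulo $y^i$. The right side and the first $i-1$ terms on the left then come from $\operatorname{Mat}(R\otimes A)$. So each coordinate $x\in K$ of $iX_i/\alpha$, in an $\mathcal O_K$-basis of $\operatorname{Mat}(A)$, satisfies
$$x\,r_i\,y^{i-1}\in R+y^iB_{\mathrm{dR}}^+.$$
By (5), $xr_i\in R+yB_{\mathrm{dR}}^+$. Applying $\theta$ gives $x\in K\cap\mathcal O_C=\mathcal O_K$. ∎

## 4. Crystalline modules lie in the model stack

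**Proposition 4.1.** *If $A$ is finite flat over $\mathcal O$ and $\mathfrak M\in Y_d^\mu(A)$, then $\mathfrak M/\mathfrak m\mathfrak M\in Z^\mu_{d,\mathbb F}(A/\mathfrak mA)$.*

*Proof.* The module $\mathfrak M$ is free because $A$ is semilocal. By (F3), the matrices $P_\tau$ and $Q_\tau P_\tau^{-1}$ have no pole at any $\pi_\kappa$, for any embedding $\tau$. Since $A[[u]]/E_\tau^m$ is $\mathcal O$-flat for all $m$, their entries lie in $A[[u]]$. Thus $\mathfrak M$ is bounded. Choose an adapted basis $\iota$.

Fix $\tau\in J$ and write $q=q_\tau$. For $\kappa\mid\tau$, the isomorphism (F3) gives a unique basis $\beta_\kappa$ of $D_\kappa$ such that
$$\varphi(\iota)_\tau=\beta_\kappa X_\kappa,\qquad X_\kappa\in1+(u-\pi_\kappa)\operatorname{Mat}\bigl(A[1/p][[u-\pi_\kappa]]\bigr).$$
It also shows that $X_\kappa$ carries the $\kappa$-component of $\Psi(P)[1/p]$ to a submodule of the form (4), and that
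$$\gamma(X_\kappa)=X_\kappa\,\Phi(c_\gamma)_\tau.$$
By (3), $\Phi(c_\gamma)_\tau\equiv1$ modulo $\varphi^{n_\tau}(\omega)$. So Lemma 3.1 applies, with $A$ an $\mathcal O_K$-algebra via $\kappa$. Extend $v$ to matrices by taking the minimum over coordinates in an $\mathcal O$-basis of $\operatorname{Mat}(A)$. The lemma says:
$$\text{for }0\le j<q,\text{ the coefficient of }(u-\pi_\kappa)^j\text{ in }X_\kappa-1\text{ has valuation}\ \ge q-j.\tag{7}$$

Let $f_\tau$ be the matrix polynomial of degree $<a_\tau$ with
$$f_\tau\equiv X_\kappa-1\pmod{(u-\pi_\kappa)^{a_\kappa}}\qquad\text{for all }\kappa\mid\tau.$$
We claim that $f_\tau\in\mathfrak m\operatorname{Mat}(A[u])$. If $e=1$, this is immediate from (7).

In general, list the roots of $Q_\tau$ with multiplicity as $x_0,x_1,\dots$, and use Newton's interpolation formula
$$f_\tau=\sum_{j<a_\tau}f_\tau[x_0,\dots,x_j]\,(u-x_0)\cdots(u-x_{j-1}).$$
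The divided difference on any $j+1$ members of this list has valuation at least $q-j\nu$, by induction on $j$. If the nodes coincide, it is a Taylor coefficient and (7) applies. Otherwise it is the difference of two divided differences of order $j-1$, divided by some $\pi_\kappa-\pi_{\kappa'}$. By (H), $q-j\nu>0$ for $j<a_\tau$. This proves the claim.

Thus $1+f\in\mathcal G(A)$. By construction, the point $(1+f)\Psi(P)\in\mathrm{Gr}(A)$ has generic fibre in $\mathrm{FL}_\mu$. Since $A$ is flat, it lies in $M_\mu(A)$. Modulo $\mathfrak m$ it equals $\Psi(P)$. ∎

**Corollary 4.2.** *The map $Y^\mu_{d,\mathbb F}\to Z_d$ factors through $Z^\mu_{d,\mathbb F}$.*

*Proof.* We use a standard density argument, as in [B20, B21]. Let $S$ be the completed local ring at a closed point of a smooth chart of $Y_d^\mu$. By (F1), it is Noetherian, compact and $\mathcal O$-flat. Let $I\supset\mathfrak mS$ be the ideal defining the preimage of $Z^\mu_{d,\mathbb F}$. It suffices to show that $I=\mathfrak mS$.

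Consider the ideals $\mathfrak a$ for which $S/\mathfrak a$ is finite flat over $\mathcal O$. They are closed under finite intersections. They include $S\cap\mathfrak n^j$ for every maximal ideal $\mathfrak n$ of $S[1/p]$ and every $j\ge1$. So their intersection is zero, by Krull's theorem.

Let $x\in I$. By Proposition 4.1, each compact set $\mathfrak a\cap(x+\mathfrak mS)$ is nonempty. These sets therefore have a common point, which must be $0$. Hence $x\in\mathfrak mS$. ∎

## 5. A fixed-point lemma, and the end of the proof

**Lemma 5.1.** *Let $A$ be an $\mathbb F$-algebra and $P$ a bounded $J$-tuple over $A$. Consider either of the following cases:*

* *$B=\prod_{\tau\in J}A[[u]]$ and $w=u^3$;*
* *$A$ is of finite type, $B=\prod_{\tau\in J}A_{\inf,A,\tau}$ and $w=\omega$.*

*For every $P'\in P\,(1+w\operatorname{Mat}(B))$, the equation*
$$Px=\Phi(x)P'$$
*has a unique solution $x\in1+w\operatorname{Mat}(B)$.*

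*Proof.* The ring $B$ is a $u$-adically complete, torsion-free algebra over the valuation ring $V$, where $V=\mathbb F_p[[u]]$ in the first case and $V=\mathcal O_C^\flat$ in the second. Put $\delta_\tau=w^{q_\tau-1}/u^{a_\tau}$. We have $a_\tau\le q_\tau$, and
$$3(q_\tau-1)>q_\tau,\qquad\Bigl(1+\frac e{p-1}\Bigr)(q_\tau-1)\ge q_\tau,$$
with equality only if $e=1$ and $q_\tau=p$. So, by (H), each $\delta_\tau$ lies in $V$, and $\delta=\prod_\tau\delta_\tau$ lies in the maximal ideal.

With $x=1+ws$, the equation becomes $s=s_0+L(s)$, where
$$s_0=\frac{P^{-1}P'-1}{w},\qquad L(s)_\tau=\delta_\tau\,(u^{a_\tau}P_\tau^{-1})\,\Phi(s)_\tau\,P'_\tau.$$
The map $L$ is additive. If $\lambda\in V$ divides $s_{\tau^+}$, then $\delta_\tau\lambda$ divides $L(s)_\tau$. Since $\tau\mapsto\tau^+$ permutes $J$ cyclically, $L^{m|J|}$ takes values in $\delta^m\operatorname{Mat}(B)$. Hence $s=\sum_{n\ge0}L^n(s_0)$ is the unique solution. ∎

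**Proof of Theorem B(1).** We compare two group actions, following Pappas–Rapoport [PR, §2]. Let $\widetilde Z$ be the functor on $\mathbb F$-algebras of bounded tuples $P$ with $\Psi(P)\in M_\mu$. Its quotient stack by the action (2) of $\mathcal G$ is $Z^\mu_{d,\mathbb F}$. Under right multiplication, it is a $\mathcal G$-torsor over $M_{\mu,\mathbb F}$.

Let $U\subset\mathcal G$ be the kernel of reduction modulo $u^3$. For $g\in U$,
$$P*g=P\cdot\bigl(P^{-1}\Phi(g)^{-1}P\bigr)\,g\in PU,$$
because $3q_\tau-a_\tau\ge3$. Conversely, by Lemma 5.1, each $P'\in PU$ equals $P*g$ for a unique $g\in U$. So the two actions of $U$ are free and have the same quotient $T$.

The group $H=\mathcal G/U$ is smooth, affine and geometrically connected. We obtain two $H$-torsors
$$Z^\mu_{d,\mathbb F}\longleftarrow T\longrightarrow M_{\mu,\mathbb F}.\tag{8}$$
The right one shows that $T$ is a scheme of finite type. The left one then shows that $Z^\mu_{d,\mathbb F}$ is algebraic of finite type. By (M1), its dimension is $\dim T-\dim H=\dim\mathrm{FL}_\mu$. ∎

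**Proof of Theorem B(2).** Let $A$ be an $\mathbb F$-algebra of finite type, and let $P\in\widetilde Z(A)$. Here $E_\tau=u^e$, so Taylor's formula reads
$$\sigma(P)=\sum_{n\ge0}\Bigl(\frac{\sigma(u)-u}{u^e}\Bigr)^n\mathcal D_n(P).$$
By (M3), each $P^{-1}\mathcal D_n(P)$ is integral. So (1) gives $P^{-1}\sigma(P)\equiv1\pmod\omega$. Lemma 5.1 with $P'=\sigma(P)$ now shows that (3) has a unique solution $c_\sigma$.

Uniqueness gives $c_{\sigma\sigma'}=c_\sigma\,\sigma(c_{\sigma'})$, and $c_\sigma=1$ for $\sigma\in G_{K_\infty}$. The terms of the series defining $c_\sigma$ are continuous in $\sigma$, and the series converges uniformly. So the cocycle is continuous.

These local actions glue by uniqueness. Thus every object of $Z^\mu_{d,\mathbb F}(A)$ has exactly one crystalline action, and
$$Y_d\times_{Z_d}Z^\mu_{d,\mathbb F}\cong Z^\mu_{d,\mathbb F}.$$
By (F1) and Corollary 4.2, $Y^\mu_{d,\mathbb F}$ is a closed substack of the left side. ∎

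**Proof of Theorem B(3).** By (M2) and (8), $Z^\mu_{d,\mathbb F}$ is smooth and geometrically irreducible. By parts (1) and (2) and by (F2), $Y^\mu_{d,\mathbb F}$ is a closed substack of the same dimension. So the two stacks are equal. Finally, $Y_d^\mu$ is flat with smooth special fibre, hence smooth. ∎

**Proof of Theorem A.** Hypothesis (H) holds by §2.3. By Theorem B(3), $Y_d^\mu\otimes\overline{\mathbb F}_p$ is irreducible. By (F1), its image in $\mathcal X_d^\mu\otimes\overline{\mathbb F}_p$ is dense. ∎

**Remark.** The statement of [B, Theorem 5.1(1)] says "basis", while the construction in [B, §9] uses adapted bases, as we do. The word "adapted" is needed for part (3) to hold.

To see this, let $K$ be unramified quadratic, with weights $\{0,-p-1\}$ at $\tau$ and $\{0,0\}$ at $\tau\varphi$. Consider the module over $\mathbb F$ with
$$P_\tau=\begin{pmatrix}1&0\\0&u^{p+1}\end{pmatrix},\qquad P_{\tau\varphi}=\begin{pmatrix}1&0\\u&1\end{pmatrix}.$$
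This non-adapted basis gives a point of $M_\mu$. In the adapted basis with the same $\iota_\tau$, the lattice is $\langle e_1+u^pe_2,\ u^{p+1}e_2\rangle$, which is not of the form (4). By Corollary 4.2, this module does not come from $Y_d^\mu$.
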